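\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\GHZ}{GHZ}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\T}{\mathsf{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short solution of a generating problem for subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ren answered a question of Jones by showing that, for $n\geq5$, the subfactor
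planar algebra of $S_2\times S_{n-2}<S_n$ is generated by the adjacency matrix
of the Kneser graph $KG_{n,2}$. We give a short proof that uses only linear
algebra and treats all $n\geq 5$ at once. Its one computation is to count the
$2$-subsets that contain up to four given points. The same argument applies to
$S_r\times S_{n-r}<S_n$ whenever $n>2r\geq4$.
\end{abstract}

\maketitle

\section{Introduction}

Planar algebras were introduced by Jones \cite{Jon99} to describe the standard
invariant of a subfactor. They make it possible to present that invariant by
generators and relations, and Bisch and Jones \cite{BJ00} began the study of
those generated by one $2$-box. A graph $\Gamma$ supplies a natural candidate.
The tensors invariant under its automorphisms form a planar algebra
$\sP^\Gamma_\bullet$, in which the adjacency matrix is a $2$-box. The Kneser
graph $KG_{n,2}$ has as vertices the $2$-subsets of $[n]=\{1,\dots,n\}$, with
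disjoint subsets adjacent. For $n\geq5$ it gives the planar algebra in the
following question, which is recorded in \cite{Ren19a}.

\begin{question}[Jones]\label{q:jones}
Do the $2$-boxes generate the subfactor planar algebra of
$S_2\times S_{n-2}<S_n$?
\end{question}

\begin{definition}[\cite{Ren19a}]
A graph $\Gamma$ has \emph{property $(G)$} if its adjacency matrix generates
$\sP^\Gamma_\bullet$ as a planar algebra.
\end{definition}

Ren settled Question \ref{q:jones} with the following result, of which we give
a new proof.

\begin{main}[\cite{Ren19a}]
For every $n\geq5$, property $(G)$ holds for $KG_{n,2}$.
\end{main}

The difficulty is to build the transposition $R$, the crossing of two strings,
by planar operations. Its role goes back to Jones and to Curtin \cite{Cur03}.
Ren splits $R$ into a Temperley--Lieb diagram and two further pieces. One piece
comes from a $9\times9$ determinant with polynomial entries, with $n=5,6,7$
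treated separately. The other comes from diagrams that depend on the parity of
$n$. The skein theory of \cite{Ren19b} then completes the argument.

We look for the transposition on the $n$ points instead of the $\binom n2$
vertices. The incidence matrix carries tensors back and forth between the two
sets. It sends a Temperley--Lieb $4$-box to the function that counts the
vertices containing four given points $a,b,c,d$. This function is
$\delta_{ac}\delta_{bd}$, the transposition, plus terms without crossings.

There is another known route to the theorem. By Banica's Tannakian description
of quantum automorphism groups \cite{Ban05}, a graph has property $(G)$ exactly
when it has \emph{no quantum symmetry}, meaning that its quantum automorphism
group is its ordinary one. So the Main Theorem has the following equivalent
form.

\begin{corollary}\label{cor:qs}
If $n\geq5$, then $KG_{n,2}$ has no quantum symmetry.
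\end{corollary}

Schmidt proved this for $n=5$ in \cite{Sch18} and for all $n\geq5$ in
\cite[Theorem 4.13]{Sch20}. He derives the commutation relations between the
generators of the quantum group in several steps, according to the relative
positions of the vertices. Our proof of the Main Theorem needs neither this
case analysis nor Tannakian duality, and it does not use the results of Jones
and Curtin or of \cite{Ren19b}.

Some ingredients are borrowed. Proposition \ref{prop:part}, which we reprove,
is the standard description of symmetric group invariants by partitions
\cite{Jon94,BS09}. Restricting intertwiners to eigenspaces of a graph and
expanding them in partitions is the method of Gromada \cite{Gro21} for Cayley
graphs of abelian groups, which builds on the treatment of the hypercube in
\cite{BBC07}; see also \cite{GW18}. The column space of the incidence matrix is
also central to \cite{CHJ26}. That paper proves commutativity for
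finite-dimensional quantum polymorphisms of Kneser graphs, assuming that the
measurements at adjacent vertices commute.

\section{Preliminary}

Let $Y$ be a finite set. A \emph{$k$-tensor over $Y$} is a function
$Y^k\to\mathbb C$, and we identify $2$-tensors with matrices. For a $Z\times Y$
matrix $L$ and a $k$-tensor $f$ over $Y$, put
\[
(L^{\otimes k}f)(z_1,\dots,z_k)=\sum_{y_1,\dots,y_k}
L(z_1,y_1)\cdots L(z_k,y_k)\,f(y_1,\dots,y_k).
\]
Let $\delta_{y_1\cdots y_k}$ be $1$ if all its indices are equal and $0$
otherwise. Over any $Y$ we have the tensors
\[
\GHZ_k(y_1,\dots,y_k)=\delta_{y_1\cdots y_k}\quad(k\geq1),\qquad
R(y_1,y_2,y_3,y_4)=\delta_{y_1y_3}\delta_{y_2y_4}.
\]
In particular, $\GHZ_1$ is the constant function $1$.

\begin{definition}\label{def:planar}
A \emph{planar family} over $Y$ is a sequence $\sQ_\bullet=(\sQ_k)_{k\geq0}$,
where $\sQ_k$ is a linear space of $k$-tensors, that is closed under
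\begin{itemize}
\item tensor product: $f,g\mapsto f(y_1,\dots,y_k)\,g(y_{k+1},\dots,y_{k+l})$;
\item contraction of neighboring arguments: $f\mapsto\sum_z f(\dots,z,z,\dots)$;
\item rotation: $f\mapsto f(y_2,\dots,y_k,y_1)$.
\end{itemize}
\end{definition}

\begin{remark}
In the spin model planar algebra of $Y$ \cite{Jon99}, the $k$-boxes are the
$k$-tensors, and a one-click rotation exchanges the two shadings. Up to nonzero
scalars, the three operations above are planar tangles and $\GHZ_3$ is a
Temperley--Lieb diagram. So property $(G)$ follows once the smallest planar
family containing $\GHZ_3$ and the adjacency matrix is shown to be all of
$\sP^\Gamma_\bullet$.
\end{remark}

The next two statements are standard. We include their proofs for completeness.

\begin{lemma}\label{lem:glue}
Let $\sQ_\bullet$ be a planar family.
\begin{enumerate}
\item If $L\in\sQ_2$, then $L^{\otimes k}\sQ_k\subset\sQ_k$.
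\item If $\GHZ_3\in\sQ_3$, then $\sQ_\bullet$ contains every $\GHZ_k$ and is
closed under setting two neighboring arguments equal.
\item If $R\in\sQ_4$, then $\sQ_\bullet$ is closed under permuting arguments.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $f,g\in\sQ_\bullet$, we can glue $g$ to $j$ consecutive arguments of $f$,
forming
\[
(\mathbf y,\mathbf w,\mathbf y')\mapsto\sum_{z_1,\dots,z_j}
f(\mathbf y,z_1,\dots,z_j,\mathbf y')\,g(z_j,\dots,z_1,\mathbf w).
\]
This lies in $\sQ_\bullet$: rotate $f$, tensor with $g$, contract $j$ times and
rotate back. For (1), glue the rotation of $L$ to each argument. For (2),
contracting $\GHZ_3$ gives $\GHZ_1$, and gluing $\GHZ_3$ to one argument of
$\GHZ_k$ gives $\GHZ_{k+1}$. Gluing $\GHZ_3$ to two neighboring arguments sets
them equal. For (3), gluing $R$ to two neighboring arguments exchanges them.
\end{proof}

\begin{proposition}\label{prop:part}
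A planar family over $[n]$ that contains $\GHZ_3$ and $R$ contains every
$S_n$-invariant tensor over $[n]$.
\end{proposition}

\begin{proof}
For a partition $\pi$ of $\{1,\dots,k\}$, let $\delta_\pi$ be the indicator of
the tuples in $[n]^k$ that are constant on each block. It is a tensor product
of $\GHZ$ tensors with permuted arguments, so it lies in the family by Lemma
\ref{lem:glue}. Let $\chi_\pi$ be the indicator of the tuples whose pattern of
equalities is exactly $\pi$. Then $\delta_\pi$ is $\chi_\pi$ plus the
$\chi_\sigma$ with $\sigma$ strictly coarser than $\pi$. By induction on the
number of blocks, the family contains every $\chi_\pi$. These include the
indicators of all $S_n$-orbits.
\end{proof}

\section{The generating property of subfactors}\label{sec:main}

\begin{notation}
Fix $n\geq5$. Let $X$ be the vertex set of $\Gamma=KG_{n,2}$ and $A$ its
adjacency matrix. Let $\sA_\bullet$ be the smallest planar family over $X$
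containing $\GHZ_3$ and $A$. Let $B$ be the $X\times[n]$ incidence matrix, so
$B(x,a)$ is $1$ if $a\in x$ and $0$ otherwise.
\end{notation}

Two vertices are equal, disjoint, or meet in one point. So the $S_n$-invariant
matrices over $X$ are spanned by $\GHZ_2$, $A$ and $\GHZ_1\otimes\GHZ_1$, and
they all lie in $\sA_2$. This lets us pass between vertices and points.

\begin{lemma}\label{lem:transfer}
There is a planar family $\sQ_\bullet$ over $[n]$ such that, for all $k$,
\[
(B^\T)^{\otimes k}\sA_k\subset\sQ_k
\qquad\text{and}\qquad
B^{\otimes k}\sQ_k\subset\sA_k.
\]
\end{lemma}

\begin{proof}
The matrix $B^\T B$ is $(n-2)I$ plus the all-ones matrix, so it is positive
definite. Put $U=B(B^\T B)^{-1/2}$ and $H=UB^\T$. Then $U^\T U=I$ and $B=HU$.
The matrix $H$ is $S_n$-invariant because $B$ is, so $H\in\sA_2$. Define
\[
\sQ_k=\{t:\ U^{\otimes k}t\in\sA_k\}.
\]
The maps $U^{\otimes k}$ respect tensor products and rotations. They respect
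contractions because $\sum_xU(x,a)U(x,b)=\delta_{ab}$. Hence $\sQ_\bullet$ is a
planar family. For $f\in\sA_k$ and $t\in\sQ_k$, Lemma \ref{lem:glue}(1) gives
\[
U^{\otimes k}(B^\T)^{\otimes k}f=H^{\otimes k}f\in\sA_k,\qquad
B^{\otimes k}t=H^{\otimes k}U^{\otimes k}t\in\sA_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
The family $\sQ_\bullet$ contains the tensors $\GHZ_3$ and $R$ over $[n]$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:transfer}, $\sQ_k$ contains $M_k=(B^\T)^{\otimes k}\GHZ_k$.
The value $M_k(a_1,\dots,a_k)$ is the number of $2$-subsets containing all the
$a_i$. It is $n-1$, $1$ or $0$ according as the $a_i$ take one, two, or more
values. Therefore
\begin{align}
M_1(a)&=n-1,\label{eq:1}\\
M_2(a,b)&=(n-2)\delta_{ab}+1,\label{eq:2}\\
M_3(a,b,c)&=(n-4)\delta_{abc}+\delta_{ab}+\delta_{bc}+\delta_{ca},\label{eq:3}\\
M_4(a,b,c,d)&=(n-8)\delta_{abcd}
 +\delta_{abc}+\delta_{bcd}+\delta_{cda}+\delta_{dab}\notag\\
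&\qquad+\delta_{ab}\delta_{cd}+\delta_{bc}\delta_{da}
 +\boxed{\delta_{ac}\delta_{bd}}\,.\label{eq:4}
\end{align}
Indeed, the terms after the first are the $2^{k-1}-1$ tensors $\delta_\pi$ for
which $\pi$ has two blocks. In the three cases, respectively, all of them,
exactly one, or none are equal to $1$.

Now read the identities in order. By \eqref{eq:1}, $\sQ_\bullet$ contains
$\GHZ_1$, and then by \eqref{eq:2} it contains $\GHZ_2$. The last three terms
of \eqref{eq:3} are rotations of $\GHZ_2\otimes\GHZ_1$. Since $n\neq4$, we get
$\GHZ_3$, and hence $\GHZ_4$ by Lemma \ref{lem:glue}(2). Every unboxed term on
the right of \eqref{eq:4} is a multiple of $\GHZ_4$ or a rotation of
$\GHZ_3\otimes\GHZ_1$ or of $\GHZ_2\otimes\GHZ_2$. So the boxed term, which is
$R$, lies in $\sQ_4$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Let $f\in\sP^\Gamma_k$. Since $S_n$ acts on $\Gamma$, the tensor $f$ is
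$S_n$-invariant. Define a $2k$-tensor over $[n]$ by
\[
t(a_1,b_1,\dots,a_k,b_k)=f(\{a_1,b_1\},\dots,\{a_k,b_k\}),
\]
with value $0$ if $a_i=b_i$ for some $i$. It is $S_n$-invariant, so
$t\in\sQ_{2k}$ by Lemma \ref{lem:count} and Proposition \ref{prop:part}. Then
$B^{\otimes2k}t\in\sA_{2k}$ by Lemma \ref{lem:transfer}. Setting neighboring
arguments equal gives
\[
(B^{\otimes2k}t)(x_1,x_1,\dots,x_k,x_k)
=\sum_{a_i,b_i\in x_i}t(a_1,b_1,\dots,a_k,b_k)=2^kf(x_1,\dots,x_k),
\]
so $f\in\sA_k$ by Lemma \ref{lem:glue}(2). Thus
$\sP^\Gamma_\bullet\subset\sA_\bullet$. The reverse inclusion holds because
$\sP^\Gamma_\bullet$ is a planar family containing $\GHZ_3$ and $A$.
\end{proof}

\section{Appendix}

The proof above is complete. Here we record that it also works for $r$-subsets
of $[n]$. Two such subsets are adjacent in the Kneser graph $KG_{n,r}$ if they
are disjoint, and in the Johnson graph $J(n,r)$ if they share $r-1$ points.
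Schmidt \cite{Sch20} showed that the odd graphs $KG_{2r+1,r}$ have no quantum
symmetry, and asked about $J(n,r)$ for $r\geq3$. Since $J(n,r)\cong J(n,n-r)$,
the next theorem settles that question for $2\leq r\leq n-2$, except when
$n=2r$.

\begin{theorem}
If $n>2r\geq4$, then $KG_{n,r}$ and $J(n,r)$ have property $(G)$. The adjacency
matrix of either graph generates the subfactor planar algebra of
$S_r\times S_{n-r}<S_n$.
\end{theorem}

\begin{proof}
Define $X$, $A$, $B$ and $\sA_\bullet$ for either graph as in
\S\ref{sec:main}. The $S_n$-invariant matrices over $X$ form a space of
dimension $r+1$, and $I,A,\dots,A^r$ are linearly independent in it. For
$J(n,r)$ this holds because the diameter is $r$. For $KG_{n,r}$ it holds
because the eigenvalues $(-1)^i\binom{n-r-i}{r-i}$, $0\leq i\leq r$
\cite[\S9.4]{GR01}, are distinct. So $\sA_2$ contains every invariant matrix.

Put $m_j=\binom{n-j}{r-j}$, which is $0$ for $j>r$. The matrix $B^\T B$ is
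$(m_1-m_2)I$ plus $m_2$ times the all-ones matrix. It is positive definite, so
Lemma \ref{lem:transfer} holds with the same proof.

The tensor $M_k=(B^\T)^{\otimes k}\GHZ_k\in\sQ_k$ takes the value $m_j$ on
tuples with exactly $j$ distinct entries. Expand it in the $\delta_\pi$ by
inclusion--exclusion. The coefficients of $\GHZ_1$ in $M_1$, of $\GHZ_2$ in
$M_2$, of $\GHZ_3$ in $M_3$ and of $R$ in $M_4$ are, respectively,
\begin{gather*}
m_1,\qquad m_1-m_2=\binom{n-2}{r-1},\\
m_1-3m_2+2m_3=\frac{n-2r}{n-2}\binom{n-2}{r-1},\qquad
m_2-2m_3+m_4=\binom{n-4}{r-2}.
\end{gather*}
None of them vanishes. Apart from $R$, every $\delta_\pi$ on at most four
points is built from the $\GHZ$ tensors of its blocks by tensor products and
rotations. As in Lemma \ref{lem:count}, we find in turn that
$\GHZ_1,\dots,\GHZ_4$ and $R$ lie in $\sQ_\bullet$.

Finally, lift an $S_n$-invariant $k$-tensor $f$ over $X$ to an $rk$-tensor $t$
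over $[n]$, reading the arguments in $k$ consecutive groups of $r$. The value
is $0$ if some group has a repeated entry. Then $t\in\sQ_{rk}$ by Proposition
\ref{prop:part}, so $B^{\otimes rk}t\in\sA_{rk}$. Setting the arguments within
each group equal gives $(r!)^kf\in\sA_k$. Thus $\sA_\bullet$ contains every
$S_n$-invariant tensor. Since $\sA_\bullet\subset\sP^\Gamma_\bullet$, and the
latter consists of $S_n$-invariant tensors, the three families coincide.
\end{proof}

\begin{thebibliography}{CHJ+26}

\bibitem[Ban05]{Ban05}
T.~Banica, \emph{Quantum automorphism groups of homogeneous graphs},
J. Funct. Anal. \textbf{224} (2005), 243--280.

\bibitem[BBC07]{BBC07}
T.~Banica, J.~Bichon, and B.~Collins, \emph{The hyperoctahedral quantum group},
J. Ramanujan Math. Soc. \textbf{22} (2007), 345--384.

\bibitem[BJ00]{BJ00}
D.~Bisch and V.~F.~R. Jones, \emph{Singly generated planar algebras of small
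dimension}, Duke Math. J. \textbf{101} (2000), 41--75.

\bibitem[BS09]{BS09}
T.~Banica and R.~Speicher, \emph{Liberation of orthogonal Lie groups},
Adv. Math. \textbf{222} (2009), 1461--1501.

\bibitem[CHJ+26]{CHJ26}
L.~Ciardo, I.~Hebbeker, G.~Joubert, J.~Krei{\ss}, and A.~Mottet,
\emph{Schrijver--Delsarte rigidity in association schemes and undecidability of
quantum graph homomorphism}, arXiv:2609.20678 (2026).

\bibitem[Cur03]{Cur03}
B.~Curtin, \emph{Some planar algebras related to graphs},
Pacific J. Math. \textbf{209} (2003), 231--248.

\bibitem[GR01]{GR01}
C.~Godsil and G.~Royle, \emph{Algebraic graph theory},
Graduate Texts in Mathematics, vol.~207, Springer, 2001.

\bibitem[Gro21]{Gro21}
D.~Gromada, \emph{Quantum symmetries of Cayley graphs of abelian groups},
arXiv:2106.08787 (2021).

\bibitem[GW18]{GW18}
D.~Gromada and M.~Weber, \emph{Intertwiner spaces of quantum group
subrepresentations}, arXiv:1811.02821 (2018).

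\bibitem[Jon94]{Jon94}
V.~F.~R. Jones, \emph{The Potts model and the symmetric group},
Subfactors (Kyuzeso, 1993), World Scientific, 1994, 259--267.

\bibitem[Jon99]{Jon99}
V.~F.~R. Jones, \emph{Planar algebras, I}, arXiv:math/9909027 (1999).

\bibitem[Ren19a]{Ren19a}
Y.~Ren, \emph{A generating problem for subfactors}, arXiv:1910.09723 (2019).

\bibitem[Ren19b]{Ren19b}
Y.~Ren, \emph{Universal skein theory for group actions},
Adv. Math. \textbf{356} (2019), arXiv:1903.02012.

\bibitem[Sch18]{Sch18}
S.~Schmidt, \emph{The Petersen graph has no quantum symmetry},
Bull. Lond. Math. Soc. \textbf{50} (2018), 395--400.

\bibitem[Sch20]{Sch20}
S.~Schmidt, \emph{On the quantum symmetry of distance-transitive graphs},
Adv. Math. \textbf{368} (2020), arXiv:1906.06537.

\end{thebibliography}

\end{document}
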